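\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{A direct proof of the algebraisation theorem for higher level Deligne--Lusztig representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns higher level Deligne--Lusztig representations of a reductive group over a discrete valuation ring with finite residue field $\mathbb{F}_q$. Chen and Stasinski proved that, for strongly generic characters, these agree up to a sign with algebraically constructed induced representations, and they found the sign for $q\geq7$. We give a short self-contained proof, which also yields
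\begin{itemize}
\item[(1)] the theorem, with its sign, for all $q$ and all regular characters;
\item[(2)] the concentration of the cohomology in one explicit degree, for every unramified maximal torus and every Borel subgroup containing it.
\end{itemize}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mathcal{O}$ be a complete discrete valuation ring, with uniformiser $\pi$ and finite residue field $\mathbb{F}_q$ of characteristic $p$. Let $\mathbb{G}$ be a connected reductive group scheme over $\mathcal{O}_r:=\mathcal{O}/\pi^r$, where the level $r$ is at least $2$. A sufficiently generic character $\theta$ of a maximal torus gives rise to a representation of $\mathbb{G}(\mathcal{O}_r)$ in two ways. G\'erardin \cite{Ger75} induced an explicit representation from a subgroup. Lusztig \cite{Lus79,Lus04} (see \cite{Sta09} for mixed characteristic) formed a virtual representation $R_{T,U}^{\theta}$ from the cohomology of a variety $X$, and he asked whether the two constructions agree.

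\vspace{2mm} Chen and Stasinski showed that they do, for even $r$ in \cite{CS17} and for all $r>1$ in \cite[Theorem~4.4]{CS23}; this is the \emph{algebraisation theorem}. Their proof introduces a second variety and rests on three inner product formulae: the one of \cite{Lus04,Sta09}, the one of \cite{Che17}, and one proved in \cite[Section~5]{CS23}. At odd levels a sign remains, which they determine for $q\geq7$ by an induction on centralisers and the classification of simple groups.

\vspace{2mm} For elliptic tori there are other approaches, which also cover parahoric subgroups and less generic characters; neither of these is considered here. Chan and Oi \cite{CO21,CO25} compare characters on very regular elements, for large $q$. Nie \cite{Nie24} extends the method of inner products, and Liu and Nie \cite{LN25} identify the resulting quadratic twist when $q$ is not too small. Closest to the present paper are the works of Ivanov and Nie \cite{IN25}, Takaya \cite{Tak26}, and Liu, Nie and Yu \cite{LNY26}, which show that the cohomology is supported on a small closed subvariety. They assume that the Borel (or parabolic) subgroup is \emph{convex}, a condition that provides coordinates in which Artin--Schreier sheaves can be computed. In that setting \cite{Tak26} obtains the comparison for all $p$ and $q$.

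\vspace{2mm} We give a direct proof, for any torus and any Borel subgroup, and treat even and odd levels together. In the notation of Section~\ref{sec:prelim}, the result (Theorem~\ref{thm:main}) is that for every regular $\theta$ the space $H_c^i(X)_{\theta}$ is non-zero in just one degree, and
$$R_{T,U}^{\theta}\cong(-1)^{r(\rk_q(G_1)+\rk_q(T_1))}\cdot\Ind_{(TG^{l'})^F}^{G^F}\hat{\rho}_{\theta},$$
where $\hat{\rho}_{\theta}$ is the algebraically characterised representation of \cite{CS23}. There is no condition on $p$ or $q$, and $\theta$ need not be in general position or satisfy a stabiliser condition. The proof has three steps:
\begin{itemize}
\item We cut $X$ into its intersections with the cosets of the abelian normal subgroup $G^l$. A connected group acts on each piece, and this constrains the characters of $(G^l)^F$ in its cohomology. Counting the characters that meet the constraint locates the pieces that contribute (Lemma~\ref{lemm:fibres}).
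\item It follows that the cohomology of $X$ is induced from that of a variety $Y$ (Theorem~\ref{thm:induction}). For even $r$ this variety is the finite set $T^F$, and the proof ends here.
\item For odd $r$ the variety $Y$ is a finite union of copies of a subvariety of a Heisenberg group. We compute the cohomology of the square of this subvariety, degree by degree, and take a square root. This gives the irreducibility and the sign at once (Lemma~\ref{lemm:key}).
\end{itemize}
We use only the basic structure of reductive groups and standard properties of $\ell$-adic cohomology, all listed in Section~\ref{sec:prelim}. In particular we assume neither the irreducibility of $\pm R_{T,U}^{\theta}$ nor the even level theorem, and we need no Bruhat decomposition, stratification by roots, convexity, or exponential sums.

\vspace{2mm} Several ingredients are borrowed. The use of norm maps to make a connected group act, and the variety $\Sigma$ of Section~\ref{sec:key}, go back to \cite[Section~6]{DL76} and \cite{Lus04}. Lemma~\ref{lemm:stabiliser} is a simple form of the commutator calculation of \cite{Lus04}. The variety $Y$, and the passage from traces to dimensions by the fixed point formula, come from \cite{CS23}. Fibrewise vanishing is the strategy of \cite{IN25}. Concentration in one degree for varieties like $Y$ is proved by explicit computation in \cite{BW16,Nie24,Tak26}; our squaring argument imitates the usual evaluation of the absolute value of a Gauss sum. What we add is the counting argument of Lemma~\ref{lemm:fibres}, which replaces both the inner product formulae on $G^F$ and convexity, and the observation that the degree of the square determines the sign.

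\vspace{2mm} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:induction} carries out the first two steps. Section~\ref{sec:algebraic} deduces the algebraisation theorem and the dimension formula from Lemma~\ref{lemm:key}, which is proved in Section~\ref{sec:key}.

\section{Preliminaries}\label{sec:prelim}

Our notation mostly follows \cite{CS23}. Put $\fo:=\mathcal{O}^{\mathrm{ur}}/\pi^r$, where $\mathcal{O}^{\mathrm{ur}}$ is the maximal unramified extension of $\mathcal{O}$, and put $\mathbf{G}:=\mathbb{G}_{\fo}$. The Greenberg functor makes $\mathbf{G}(\fo)$ into a connected affine algebraic group $G$ over $\overline{\mathbb{F}}_q$. The Frobenius automorphism $F$ of $\fo$ induces a Frobenius endomorphism $F$ of $G$, with $G^F=\mathbb{G}(\mathcal{O}_r)$. Let $G^i$ be the kernel of reduction modulo $\pi^i$, let $G_1:=G/G^1$, and write $V^i:=V\cap G^i$ for a subgroup $V$. We write ${}^xy:=xyx^{-1}$, $[x,y]:=xyx^{-1}y^{-1}$ and $L(x):=x^{-1}F(x)$.

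\vspace{2mm} Fix a Borel subgroup of $\mathbf{G}$, with maximal torus $\mathbf{T}$ and unipotent radical $\mathbf{U}$. Let $T$ and $U$ be the corresponding subgroups of $G$, and assume that $FT=T$. We have $T=T_1\times T^1$, where $T_1$ is a torus, identified with its image in $G_1$. Let $\Phi\supset\Phi^+$ be the roots and the positive roots, and let $U_{\alpha}$ be the root subgroups; $F$ permutes $\Phi$ by the rule $FU_{\alpha}=U_{F\alpha}$. Set
$$\Phi_0:=\Phi^+\cap F\Phi^+,\qquad U_0:=U\cap FU,\qquad d:=\#\Phi^++\#\Phi_0.$$

\vspace{2mm} Let $X:=L^{-1}(FU)$. It is stable under left translation by $G^F$ and right translation by $T^F$. It is also stable under right translation by $U_0$, because $L(xu)=u^{-1}L(x)F(u)$. We write $H_c^i(-)$ for compactly supported cohomology with coefficients in $\overline{\mathbb{Q}}_{\ell}$ ($\ell\neq p$), and $H_c^*(-)$ for the alternating sum; automorphisms act by push-forward. For $\theta\in\Irr(T^F)$, a subscript $\theta$ denotes the subspace on which right translations act through $\theta$. Then
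$$R_{T,U}^{\theta}:=H_c^*(X)_{\theta}.$$

\vspace{2mm} Let $l:=\lceil r/2\rceil$ and $l':=\lfloor r/2\rfloor$, and put
$$A:=G^l,\qquad K:=TG^{l'},\qquad U^{\pm}:=\prod_{\alpha\in\Phi}U_{\alpha}^l.$$
For each pair of opposite roots choose parametrisations $p_{\pm\alpha}\colon\fo\to U_{\pm\alpha}$ coming from a homomorphism $\mathrm{SL}_2\to\mathbf{G}$. Let $\fg:=\mathrm{Lie}(\mathbf{G})=\fg_0\oplus\bigoplus_{\alpha}\fg_{\alpha}$, and let $e_{\alpha},h_{\alpha}\in\fg$ be the derivatives of $p_{\alpha}$ and of the coroot $\check{\alpha}$. We use the following standard facts (see \cite[XX, XXII]{SGA3} and \cite[Section~2]{Sta09}).
\begin{itemize}
\item[(G1)] $[G^i,G^j]\subseteq G^{i+j}$. For $i\geq1$, an element of $G^i$ is uniquely a product, in any fixed order, of elements of $T^i$ and the $U_{\alpha}^i$. For $i\geq0$, the groups $U^i$ and $U_0^i$ decompose in the same way over $\Phi^+$ and $\Phi_0$. All these groups are connected and unipotent, hence affine spaces, and $\dim U_{\alpha}^i=r-i$.
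\item[(G2)] There is a $G$-equivariant group isomorphism $A\cong\pi^l\fg$, which sends $T^l$ onto $\pi^l\fg_0$, $p_{\alpha}(c)$ to $ce_{\alpha}$, and $\check{\alpha}(1+c)$ to $ch_{\alpha}$. For $e\in\fg_{\gamma}$ we have $\Ad(p_{\beta}(c))e=\sum_{j\geq0}c^je^{(j)}$, with $e^{(j)}\in\fg_{\gamma+j\beta}$ and $e^{(0)}=e$. If $e=e_{-\beta}$, then $e^{(1)}=h_{\beta}$.
\item[(G3)] Let $r$ be odd and $a,b\in\pi^{l'}\fo$. Then $[p_{\alpha}(a),p_{-\alpha}(b)]=\check{\alpha}(1+ab)$, while $[p_{\alpha}(a),p_{\beta}(b)]\in U^{\pm}$ for $\beta\neq-\alpha$. Moreover $[T^1,U_{\alpha}^{l'}]\subseteq U_{\alpha}^l$.
\end{itemize}
Thus $A=T^l\times U^{\pm}$ is abelian and is centralised by $G^{l'}$, and $U^{\pm}$ is an $F$-stable normal subgroup of $K$. Given $\theta$, let $\widetilde{\theta}$ be its extension to $(TG^l)^F$ which is trivial on $(U^{\pm})^F$, and let $\chi:=\widetilde{\theta}|_{A^F}$.

\vspace{2mm} Call $n\geq1$ \emph{admissible} if $F^n$ commutes with all $p_{\alpha}$ and $\check{\alpha}$, and write $V(n):=V^{F^n}$. Any finite subset of $G$ lies in $G(n)$ for some admissible $n$. On a connected commutative group $C$ with Frobenius $F$, the norm $N(c):=cF(c)\cdots F^{n-1}(c)$ is an isogeny, and
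\begin{equation}\label{eq:norm}
L(N(c))=c^{-1}F^n(c).
\end{equation}
Hence $N$ maps $C(n)$ onto $C^F$. Let $\chi_n:=\chi\circ N\in\Irr(A(n))$. This character is trivial on $U^{\pm}(n)$, equals $\theta\circ N$ on $T^l(n)$, and is fixed by $F$ and by $K(n)$. An element of $G^F$ fixes $\chi$ if and only if it fixes $\chi_n$.

\begin{defi}\label{defi:regular}
The character $\theta$ is \emph{regular} if, for every $\alpha\in\Phi$, the character $\theta\circ N$ is non-trivial on $\check{\alpha}(1+\pi^{r-1}\fo(n))$. It satisfies the \emph{stabiliser condition} if $\mathrm{Stab}_{G^F}(\chi)=K^F$.
\end{defi}

By the transitivity and surjectivity of norms, regularity does not depend on the admissible $n$. The \emph{strongly generic} characters of \cite{CS23} are the regular ones which satisfy the stabiliser condition and have trivial stabiliser in $(N_G(T)/T)^F$. (Remark~\ref{remark:two} settles a small point in characteristic $2$.)

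\begin{lemm}\label{lemm:stabiliser}
Let $\theta$ be regular and $n$ admissible. If an element $u$ of $U(n)$ or of $FU(n)$ fixes $\chi_n$, then $u\in G^{l'}$.
\end{lemm}

\begin{proof}
As $F$ fixes $\chi_n$, we may assume that $u\in U(n)$. Suppose that $u\in U^i\setminus U^{i+1}$ with $i<l'$. Write $u=\prod_{\beta\in\Phi^+}p_{\beta}(c_{\beta})$ with $c_{\beta}\in\pi^i\fo(n)$, and choose $\alpha$ of least height such that $c_{\alpha}\notin\pi^{i+1}\fo$. Let $b\in\pi^{r-1-i}\fo(n)$. Since $r-1-i\geq l$, the element $y:=p_{-\alpha}(b)$ lies in $A(n)$, and $\chi_n(y)=1$.

By (G2), the $\fg_0$-component of $\Ad(u)(be_{-\alpha})$ has one term for each expression $\alpha=\sum_{\beta\in\Phi^+}j_{\beta}\beta$ with integers $j_{\beta}\geq0$, and this term is divisible by $b\prod c_{\beta}^{j_{\beta}}$. The expression $\alpha=\alpha$ contributes $bc_{\alpha}h_{\alpha}$. Any other involves only roots of smaller height, so it contributes a multiple of $b\pi^{i+1}=0$. Therefore
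$$\chi_n({}^uy)=\theta\bigl(N(\check{\alpha}(1+bc_{\alpha}))\bigr).$$
As $b$ varies, $bc_{\alpha}$ runs through $\pi^{r-1}\fo(n)$, so the right side is not always $1$. Hence $u$ does not fix $\chi_n$.
\end{proof}

Besides the K\"unneth formula and the identity $H_c^i(\Gamma\backslash V)=H_c^i(V)^{\Gamma}$ for a finite group $\Gamma$, we need the following properties of cohomology. Tate twists and nilpotent elements are ignored.
\begin{itemize}
\item[(H1)] If a connected algebraic group acts on a variety $V$, then it acts trivially on each $H_c^i(V)$ \cite[6.4, 6.5]{DL76}.
\item[(H2)] Let a finite group $\Gamma$ act on $V$, let $f\colon V\to W$ be a $\Gamma$-invariant morphism, let $W'\subseteq W$ be closed, and let $\xi\in\Irr(\Gamma)$. If $H_c^i(f^{-1}(w))_{\xi}=0$ for all $i$ and all $w\notin W'$, then restriction gives $H_c^i(V)_{\xi}\cong H_c^i(f^{-1}(W'))_{\xi}$. (Indeed, by base change \cite[XVII]{SGA4} the $\xi$-part of $Rf_!\overline{\mathbb{Q}}_{\ell}$ vanishes outside $W'$.)
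\item[(H3)] If $f\colon V\to W$ is flat and all its reduced fibres are affine spaces of dimension $e$, then the trace map gives $H_c^{i+2e}(V)\cong H_c^i(W)$, compatibly with group actions \cite[XVIII~2.9]{SGA4}. We apply this to base changes of orbit maps of algebraic groups, which are flat.
\item[(H4)] If $V$ is smooth and affine of pure dimension $e$, then $H_c^i(V)=0$ for $i<e$ (Artin's vanishing theorem and Poincar\'e duality \cite[XIV, XVIII]{SGA4}).
\item[(H5)] If $s$ and $z$ are commuting automorphisms of $V$, of finite order prime to $p$ and of $p$-power order respectively, then $\Tr(sz,H_c^*(V))=\Tr(z,H_c^*(V^s))$ \cite[Theorem~3.2]{DL76}.
\end{itemize}

\vspace{2mm} Finally, for $s\in T_1^F$ let $C_s:=C_{G_1}(s)^{\circ}$. Its root system $\Phi_s=\{\alpha\in\Phi\mid\alpha(s)=1\}$ is $F$-stable. Put $\Phi_s^+:=\Phi_s\cap\Phi^+$ and $d_s:=\#\Phi_s^++\#(\Phi_s\cap\Phi_0)$, so that $d_s=d$ when $s=1$. Modulo $2$, the number $d_s$ is the length of the relative position of the positive systems $\Phi_s^+$ and $F\Phi_s^+$. Let $\rk_q$ denote the $\mathbb{F}_q$-rank and $\St_{G_1}$ the Steinberg character. Then \cite[7.5.2 and 6.5.9]{Car85} give
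\begin{equation}\label{eq:signs}
(-1)^{d_s}=(-1)^{\rk_q(C_s)+\rk_q(T_1)},\qquad \St_{G_1}(s)=(-1)^{d+d_s}q^{\#\Phi_s^+}.
\end{equation}

\vspace{2mm} From now on $\theta$ is regular, except in Remark~\ref{remark:two}.

\section{Localisation and induction}\label{sec:induction}

Let $P:=KU_0=TU_0G^{l'}$, a closed subgroup of $G$. The fibres of $X\to G/A$ are the sets $X\cap Ax$. Each is stable under left translation by $A^F$ and right translation by $(T^l)^F$. For $\xi\in\Irr(A^F)$, a subscript $(\xi,\theta)$ denotes the part of the $\theta$-isotypic subspace on which $A^F$ acts through $\xi$.

\begin{lemm}\label{lemm:fibres}
Let $x\in X$ and $\xi\in\Irr(A^F)$, and suppose that $H_c^i(X\cap Ax)_{\xi,\theta}\neq0$ for some $i$. Then there is a $g\in G^F$ such that $x\in gP$ and $\xi={}^g\chi$.
\end{lemm}

\begin{proof}
Choose an admissible $n$ with $x\in G(n)$. For $g\in G(n)$ define $\eta_g\in\Irr(A(n))$ by $\eta_g(a):=\xi(N({}^ga))$. Since $N\circ F=N$ on $A(n)$, we have
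\begin{equation}\label{eq:eta}
\eta_{gg'}=\eta_g\circ\Ad(g'),\qquad \eta_g=\eta_{F(g)}\circ F.
\end{equation}
For $V=U$ or $FU$, call a character of $A(n)$ \emph{$V$-adapted} if it agrees with $\chi_n$ on $(T^lV^l)(n)$. The group $V(n)$ permutes the $V$-adapted characters, because it normalises $T^lV^l$ and acts trivially on $T^lV^l/V^l$.

\vspace{2mm} We first show that $\eta_x$ is $FU$-adapted. For $b=tv$, with $t\in T^l$ and $v\in FU^l$, put $a:=N({}^xb)\in A$ and $\tau:=N(t)^{-1}\in T^l$. If $y\in X\cap Ax$, then $y^{-1}L(a)y=b^{-1}F^n(b)$ by \eqref{eq:norm}, as $A$ is abelian. Hence
$$L(ay\tau)=\tau^{-1}\cdot b^{-1}F^n(b)\cdot L(y)\cdot F(\tau).$$
This element lies in $T\ltimes FU$, and its $T$-component is $t^{-1}F^n(t)L(\tau)=1$. So $y\mapsto ay\tau$ defines an action of the connected group $T^lFU^l$ on $X\cap Ax$. If $F^n(b)=b$, then $a\in A^F$ and $\tau\in(T^l)^F$, and (H1) gives $\xi(a)\theta(\tau)=1$. This says that $\eta_x(b)=\chi_n(b)$, as claimed.

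Since $L(x)\in FU(n)$, the character $\eta_{F(x)}=\eta_x\circ\Ad(L(x))$ is also $FU$-adapted. Therefore $\eta_x=\eta_{F(x)}\circ F$ is $U$-adapted as well.

\vspace{2mm} Now we count. A character which is both $U$-adapted and $FU$-adapted is prescribed on every factor of $A(n)=T^l(n)\times\prod_{\alpha}U_{\alpha}^l(n)$ except those with $-\alpha\in\Phi_0$. So there are $q^{nl'\#\Phi_0}$ such characters. They are permuted by $U_0(n)$, and by Lemma~\ref{lemm:stabiliser} the orbit of $\chi_n$ has
$$[U_0(n):U_0^{l'}(n)]=q^{nl'\#\Phi_0}$$
elements. Thus there is only one orbit, and $\eta_{xu}=\chi_n$ for some $u\in U_0(n)$.

\vspace{2mm} Put $y:=xu\in X$. By \eqref{eq:eta} we have $\eta_{F(y)}=\chi_n=\eta_y$, so $L(y)\in FU(n)$ fixes $\chi_n$. By Lemma~\ref{lemm:stabiliser}, $L(y)\in G^{l'}$. Lang's theorem in $G^{l'}$ now gives $y\in gG^{l'}$ for some $g\in G^F$, and so $x\in gP$. As $G^{l'}$ centralises $A$, we have $\eta_g=\eta_y=\chi_n$; that is, $\xi({}^gN(a))=\chi(N(a))$ for all $a\in A(n)$. Since $N(A(n))=A^F$, this means that $\xi={}^g\chi$.
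\end{proof}

Let $\overline{K}:=K/U^{\pm}$, which contains $T$ as a subgroup. Let $\Lambda$ be the image of $FU^{l'}$ in $\overline{K}$, and let
$$Y:=\{y\in\overline{K}\mid L(y)\in\Lambda\}.$$
The groups $K^F$ and $T^F$ act on $Y$ by left and right translation.

\begin{thm}\label{thm:induction}
For every $i$ there is an isomorphism of representations of $G^F$
$$H_c^i(X)_{\theta}\cong\Ind_{K^F}^{G^F}H_c^{i-2l'd}(Y)_{\theta}.$$
\end{thm}

\begin{proof}
Restriction, followed by projection to isotypic parts, gives a $G^F$-equivariant map
\begin{equation}\label{eq:restriction}
H_c^i(X)_{\theta}\longrightarrow\bigoplus_{g\in G^F/K^F}H_c^i(X\cap gP)_{{}^g\chi,\theta}\cong\Ind_{K^F}^{G^F}H_c^i(X\cap P)_{\chi,\theta}.
\end{equation}
Fix $\xi\in\Irr(A^F)$. The cosets $gP$, for those $g\in G^F/K^F$ with ${}^g\chi=\xi$, are pairwise disjoint. Indeed, suppose that $g\in G^F\cap P$ fixes $\chi$, and write $g=hu$ with $h\in K(n)$ and $u\in U_0(n)$ for some admissible $n$. Then $u$ fixes $\chi_n$, so $u\in G^{l'}$ by Lemma~\ref{lemm:stabiliser}, and $g\in K^F$. By Lemma~\ref{lemm:fibres} and (H2), applied to $X\to G/A$, the map \eqref{eq:restriction} is therefore bijective on $\xi$-isotypic parts. As $\xi$ is arbitrary, it is an isomorphism.

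\vspace{2mm} It remains to remove two affine fibrations. The multiplication map $K\times U_0\to P$ is an orbit map for left and right translations, with fibres isomorphic to $K\cap U_0=U_0^{l'}$. Since $XU_0=X$, the preimage of $X\cap P$ is $(X\cap K)\times U_0$. We let $T^F$ act on the factor $U_0$ by conjugation, and apply (H3) to the maps from this product to $X\cap P$ and to $X\cap K$. As $\dim U_0-\dim U_0^{l'}=l'\#\Phi_0$, we get an isomorphism compatible with $K^F$ and $T^F$:
$$H_c^i(X\cap P)\cong H_c^{i-2l'\#\Phi_0}(X\cap K).$$

Next, the Lang maps $X\cap K\to FU^{l'}$ and $Y\to\Lambda$ are torsors under $K^F$ and $\overline{K}^F=K^F/(U^{\pm})^F$. Hence $x\mapsto(xU^{\pm},L(x))$ identifies $(U^{\pm})^F\backslash(X\cap K)$ with $Y\times_{\Lambda}FU^{l'}$. The homomorphism $FU^{l'}\to\Lambda$ has kernel $FU^l$, of dimension $l'\#\Phi^+$, so (H3) gives
$$H_c^j(X\cap K)^{(U^{\pm})^F}\cong H_c^{j-2l'\#\Phi^+}(Y).$$
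Finally, $T^l$ is central in $\overline{K}$, so the left action of $(T^l)^F$ on $H_c^j(Y)_{\theta}$ is through $\theta$. Thus $H_c^i(X\cap P)_{\chi,\theta}\cong H_c^{i-2l'd}(Y)_{\theta}$.
\end{proof}

\section{On the algebraic construction}\label{sec:algebraic}

If $r$ is even, then $\overline{K}=T$ and $Y=T^F$. Suppose for the moment that $r$ is odd, and put
$$Z:=T^1,\qquad M:=T^1G^{l'}/U^{\pm},\qquad \overline{U}_{\alpha}:=U_{\alpha}^{l'}/U_{\alpha}^l,$$
so that $\overline{K}=T_1\ltimes M$. By (G1), an element of $M$ has unique coordinates in $Z$ and in the one-dimensional groups $\overline{U}_{\alpha}$. By (G3), $Z$ is central in $M$ and $M/Z$ is abelian, so the commutator $M\times M\to Z$ is bimultiplicative. Moreover $\Lambda=\prod_{\alpha\in F\Phi^+}\overline{U}_{\alpha}$ is abelian. If $h\in M(n)$ has $\overline{U}_{-\alpha}$-coordinate $p_{-\alpha}(b)$, then $[p_{\alpha}(a),h]=\check{\alpha}(1+ab)$ for $a\in\pi^{l'}\fo$. So regularity has the following consequence, for admissible $n$:
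\begin{equation}\label{eq:pairing}
\text{if this coordinate is non-trivial, then }\theta(N([v,h]))\neq1\text{ for some }v\in\overline{U}_{\alpha}(n).
\end{equation}

An element $s\in T_1^F$ acts on $\overline{U}_{\alpha}$ by the scalar $\alpha(s)$. Its centraliser in $M$ is therefore the connected $F$-stable group $M_s:=Z\prod_{\alpha\in\Phi_s}\overline{U}_{\alpha}$. Put $\Lambda_s:=\Lambda\cap M_s$ and $Y_s:=Y\cap M_s$.

\begin{lemm}\label{lemm:Heisenberg}
Let $r$ be odd and $s\in T_1^F$. The group $M_s^F$ has a unique irreducible representation $\rho_s$ on which $Z^F$ acts through $\theta$. It has dimension $q^{\#\Phi_s^+}$, and $\Ind_{Z^F}^{M_s^F}\theta=q^{\#\Phi_s^+}\rho_s$.
\end{lemm}

\begin{proof}
This is the usual Stone--von Neumann argument. Let $h\in M_s^F\setminus Z$, and take $v\in M_s(n)$ as in \eqref{eq:pairing}. By Lang's theorem, $N(vZ)\in(M_s/Z)^F$ lifts to some $h'\in M_s^F$. Then $[h',h]=N([v,h])$, so $\theta([h',h])\neq1$. Hence a character of $M_s^F$ with central character $\theta$ on $Z^F$ vanishes at $h$. So there is just one irreducible character of this kind, and the square of its degree is $[M_s^F:Z^F]=q^{\#\Phi_s}$.
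\end{proof}

The next lemma contains both the irreducibility and the sign. We prove it in Section~\ref{sec:key}.

\begin{lemm}\label{lemm:key}
Let $r$ be odd and $s\in T_1^F$. Then $H_c^i(Y_s)_{\theta}=0$ for $i\neq d_s$, and $H_c^{d_s}(Y_s)_{\theta}\cong\rho_s$. Here the subscript $\theta$ refers to the action of $Z^F$.
\end{lemm}

We now return to an arbitrary level.

\begin{thm}\label{thm:main}
Let $r>1$ and let $\theta\in\Irr(T^F)$ be regular. Up to isomorphism, there is a unique representation $\hat{\rho}_{\theta}$ of $(TG^{l'})^F$ such that
\begin{itemize}
\item[(a)] on $(T^1G^{l'})^F$ its character is that of $q^{-(l-l')\#\Phi^+}\cdot\Ind_{(T^1G^l)^F}^{(T^1G^{l'})^F}\widetilde{\theta}|_{(T^1G^l)^F}$;
\item[(b)] $\Tr(s,\hat{\rho}_{\theta})=\St_{G_1}(s)^{l-l'}\cdot\theta(s)$ for all $s\in T_1^F$.
\end{itemize}
It is irreducible. We have $H_c^i(X)_{\theta}=0$ for $i\neq rd$, and $H_c^{rd}(X)_{\theta}\cong\Ind_{(TG^{l'})^F}^{G^F}\hat{\rho}_{\theta}$. In particular,
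$$R_{T,U}^{\theta}\cong(-1)^{r(\rk_q(G_1)+\rk_q(T_1))}\cdot\Ind_{(TG^{l'})^F}^{G^F}\hat{\rho}_{\theta}.$$
\end{thm}

\begin{proof}
The character in (a) is irreducible. For even $r$ it is the restriction of $\widetilde{\theta}$, and for odd $r$ it is the inflation of $\rho_1$ (Lemma~\ref{lemm:Heisenberg} with $s=1$). So a representation satisfying (a) is irreducible, and by Schur's lemma any two differ by a linear character of $K^F/(T^1G^{l'})^F\cong T_1^F$. The values in (b) are non-zero, so uniqueness follows.

\vspace{2mm} We claim that $H_c^i(Y)_{\theta}$ vanishes for $i\neq(l-l')d$, and satisfies (a) and (b) for $i=(l-l')d$. As $2l'd+(l-l')d=rd$, the remaining assertions then follow from Theorem~\ref{thm:induction} and \eqref{eq:signs}. For even $r$ the claim is clear: $Y=T^F$ and $H_c^0(Y)_{\theta}=\widetilde{\theta}$.

\vspace{2mm} Let $r$ be odd, and put $Y^+:=Y\cap M$. Since $\overline{K}=T_1\ltimes M$ and $T_1$ normalises $\Lambda$, the variety $Y$ is the disjoint union of the translates $Y^+t$ with $t\in T_1^F$. So restriction gives $H_c^i(Y)_{\theta}\cong H_c^i(Y^+)_{\theta}$, and Lemma~\ref{lemm:key} with $s=1$ proves the vanishing and (a).

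Left translation by $s\in T_1^F$ is conjugation by $s$ followed by right translation by $s$. Conjugation by $s$ has order prime to $p$, preserves $Y^+$, commutes with the $p$-group $Z^F$, and has fixed locus $Y_s$ in $Y^+$. By (H5) and Lemma~\ref{lemm:key},
\begin{equation}\label{eq:trace}
\begin{split}
\Tr(s,H_c^*(Y)_{\theta})
&=\frac{\theta(s)}{\#Z^F}\sum_{z\in Z^F}\theta(z)^{-1}\Tr(z,H_c^*(Y_s))\\
&=\theta(s)\cdot\dim H_c^*(Y_s)_{\theta}=(-1)^{d_s}q^{\#\Phi_s^+}\theta(s).
\end{split}
\end{equation}
Multiplying by $(-1)^d$ and using \eqref{eq:signs}, we obtain (b).
\end{proof}

\begin{remark}\label{remark:comparison}
Theorem~\ref{thm:main} contains \cite[Theorem~4.4]{CS23}. For odd $r$, that theorem is phrased in terms of signs $e_{\theta}(s)$, defined by $\Tr(s,H_c^*(X_0)_{\theta})=e_{\theta}(s)q^{\#\Phi_s^+}\theta(s)$, where $X_0$ is the preimage of $Y$ in $K$. By (H3) we have $H_c^*(X_0)_{\theta}=H_c^*(Y)_{\theta}$, so \eqref{eq:trace} gives
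$$e_{\theta}(s)=(-1)^{\rk_q(T_1)+\rk_q(C_s)}$$
for every $q$. With this value, condition (b) of \emph{loc.\ cit.}\ becomes ours. For even $r$ we have $\hat{\rho}_{\theta}=\widetilde{\theta}$, as in \cite{CS17}. (In the November 2023 version of \cite{CS23}, the factor $(-1)^{\rk_q(G_1)+\rk_q(C_s)}$ in (b) should be omitted for even $r$.)
\end{remark}

\begin{remark}\label{remark:two}
In \cite{CS23}, regularity is defined using the last congruence subgroup of the image of $\check{\alpha}$. This is $\check{\alpha}(1+\pi^{r-1}\fo)$, except possibly when $p=2$ and $\check{\alpha}$ is twice a cocharacter. The exception costs nothing, because the stabiliser condition alone implies regularity in the sense of Definition~\ref{defi:regular}.

To see this, let $\Psi$ be the $F$-stable set of roots at which regularity fails, and let $n$ be admissible. By (G2), an element of $U_{\alpha}^{l'-1}(n)$ changes the $\fg_0$-component of an element of $A(n)$ only by an element of $\pi^{r-1}\fo(n)h_{\alpha}$. So it fixes $\chi_n$ if $\alpha\in\Psi$. Let $S$ be the connected $F$-stable group generated by $K$ and the $U_{\alpha}^{l'-1}$ with $\alpha\in\Psi$. As $n$ is arbitrary, $S^F$ fixes $\chi$. The $p$-part of $\#S^F$ is $q^e$, where $e$ is the largest dimension of a connected unipotent subgroup of $S$. If $\alpha\in\Psi$, then $e\geq\dim T^1G^{l'}U_{\alpha}^{l'-1}>\dim T^1G^{l'}$, and so $S^F\neq K^F$.
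\end{remark}

\begin{coro}\label{coro:dimension}
Let $r>1$ and let $\theta$ be regular. Then
$$\dim R_{T,U}^{\theta}=(-1)^{r(\rk_q(G_1)+\rk_q(T_1))}\cdot|G_1^F/T_1^F|_{p'}\cdot q^{(r-1)\#\Phi^+}.$$
If $\theta$ satisfies the stabiliser condition, then $H_c^{rd}(X)_{\theta}$ is irreducible.
\end{coro}

\begin{proof}
We have $[G^F:K^F]=|G_1^F/T_1^F|_{p'}\cdot q^{(2l'-1)\#\Phi^+}$ and $\dim\hat{\rho}_{\theta}=q^{(l-l')\#\Phi^+}$. The second assertion follows from Clifford theory, since $A^F$ acts on $\hat{\rho}_{\theta}$ through $\chi$.
\end{proof}

\section{Proof of Lemma~\ref{lemm:key}}\label{sec:key}

Left and right translation by $Z$ coincide on $M_s$. So by Lemma~\ref{lemm:Heisenberg} there are integers $m_i,m_i'\geq0$ with
$$H_c^i(Y_s)_{\theta}\cong m_i\,\rho_s,\qquad H_c^i(Y_s)_{\theta^{-1}}\cong m_i'\,\rho_s^{\vee}.$$
We shall prove that
\begin{equation}\label{eq:lower}
m_i=m_i'=0\quad\text{for }i<d_s,
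\end{equation}
and that, as polynomials in a variable $x$,
\begin{equation}\label{eq:square}
\Bigl(\sum_im_i'x^i\Bigr)\Bigl(\sum_jm_jx^j\Bigr)=x^{2d_s}.
\end{equation}
Together these force both factors to equal $x^{d_s}$, which is the lemma. Put
$$\Lambda_s':=\Lambda_s\cap F^{-1}\Lambda_s=\prod_{\alpha\in\Phi_s\cap\Phi_0}\overline{U}_{\alpha},$$
and note that $d_s=\dim\Lambda_s+\dim\Lambda_s'$.

\begin{proof}[Proof of \eqref{eq:lower}]
The Lang map $Y_s\to\Lambda_s$ is \'etale, and $Y_s$ is stable under right translation by $\Lambda_s'$. So $Y_s/\Lambda_s'$ is smooth of pure dimension $\dim\Lambda_s-\dim\Lambda_s'$. It is closed in $M_s/\Lambda_s'$, which is affine because it is a homogeneous space of a unipotent group. By (H3) and (H4), $H_c^i(Y_s)=0$ for $i<(\dim\Lambda_s-\dim\Lambda_s')+2\dim\Lambda_s'=d_s$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:square}]
For $y,h\in M_s$ and $u=L(y)$ we have $L(yh)=h^{-1}uF(h)=u\,[u,h]\,L(h)$. Hence $(y,y')\mapsto(L(y),y^{-1}y')$ identifies $M_s^F\backslash(Y_s\times Y_s)$ with
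$$\Sigma:=\{(u,h)\in\Lambda_s\times M_s\mid[u,h]\,L(h)\in\Lambda_s\}.$$
Translation of $y'$ by $Z^F$ corresponds to translation of $h$. By the K\"unneth formula, the coefficient of $x^e$ on the left side of \eqref{eq:square} is $\dim H_c^e(\Sigma)_{\theta}$.

\vspace{2mm} Consider the map $\Sigma\to M_s/Z$, $(u,h)\mapsto hZ$, and its fibre over $h_0Z$, where $h_0\notin Z\Lambda_s$. Choose an admissible $n$ with $F^n(h_0)=h_0$. For $v\in\Lambda_s$ put $c:=[v,h_0]\in Z$, and consider
$$(u,h)\longmapsto\bigl(u\,v^{-1}F^n(v),\ h\,N(c)^{-1}\bigr).$$
On our fibre this multiplies $[u,h]$ by $c^{-1}F^n(c)$, and by \eqref{eq:norm} it multiplies $L(h)$ by the inverse of that element. So it defines an action of the connected group $\Lambda_s$ on the fibre. An element $v\in\Lambda_s(n)$ acts as translation by $N(c)^{-1}\in Z^F$. Since $h_0\notin Z\Lambda_s$, it has a non-trivial $\overline{U}_{-\alpha}$-coordinate for some $\alpha\in\Phi_s\cap F\Phi^+$. By \eqref{eq:pairing} we can thus choose $v\in\Lambda_s(n)$ with $\theta(N(c))\neq1$. By (H1), the $\theta$-part of the cohomology of the fibre is zero.

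\vspace{2mm} By (H2) we may therefore replace $\Sigma$ by its closed subvariety on which $h=zv$, with $z\in Z$ and $v\in\Lambda_s$. There $[u,h]=1$, and the defining condition reads $L(z)F(v)\in\Lambda_s$. By the uniqueness of coordinates, this means that $z\in Z^F$ and $v\in\Lambda_s'$. So the subvariety is $\Lambda_s\times Z^F\Lambda_s'$, a disjoint union of affine spaces of dimension $d_s$ which $Z^F$ permutes simply transitively. The $\theta$-part of its cohomology is one-dimensional and lies in degree $2d_s$.
\end{proof}

\begin{thebibliography}{LNY26}

\bibitem[BW16]{BW16} M.~Boyarchenko and J.~Weinstein, \emph{Maximal varieties and the local Langlands correspondence for $\mathrm{GL}(n)$}, J. Amer. Math. Soc. \textbf{29} (2016), 177--236.

\bibitem[Car85]{Car85} R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[Che17]{Che17} Z.~Chen, \emph{On the inner products of some Deligne--Lusztig type representations}, arXiv:1711.10208.

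\bibitem[CO21]{CO21} C.~Chan and M.~Oi, \emph{Geometric $L$-packets of Howe-unramified toral supercuspidal representations}, arXiv:2105.06341.

\bibitem[CO25]{CO25} C.~Chan and M.~Oi, \emph{Green functions for positive-depth Deligne--Lusztig induction}, arXiv:2506.04449.

\bibitem[CS17]{CS17} Z.~Chen and A.~Stasinski, \emph{The algebraisation of higher Deligne--Lusztig representations}, Selecta Math. (N.S.) \textbf{23} (2017), 2907--2926.

\bibitem[CS23]{CS23} Z.~Chen and A.~Stasinski, \emph{The algebraisation of higher level Deligne--Lusztig representations II: odd levels}, arXiv:2311.05354.

\bibitem[DL76]{DL76} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976), 103--161.

\bibitem[G\'er75]{Ger75} P.~G\'erardin, \emph{Construction de s\'eries discr\`etes $p$-adiques}, Lecture Notes in Math. 462, Springer, 1975.

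\bibitem[IN25]{IN25} A.~B.~Ivanov and S.~Nie, \emph{Convex elements and cohomology of deep level Deligne--Lusztig varieties}, arXiv:2503.13412.

\bibitem[LN25]{LN25} B.~Liu and S.~Nie, \emph{An explicit decomposition of higher Deligne--Lusztig representations}, arXiv:2506.12918.

\bibitem[LNY26]{LNY26} B.~Liu, S.~Nie and Z.~Yu, \emph{Deep level Deligne--Lusztig representations of convex type}, arXiv:2611.39676.

\bibitem[Lus79]{Lus79} G.~Lusztig, \emph{Some remarks on the supercuspidal representations of $p$-adic semisimple groups}, Proc. Sympos. Pure Math. 33, Part~1, Amer. Math. Soc., 1979, 171--175.

\bibitem[Lus04]{Lus04} G.~Lusztig, \emph{Representations of reductive groups over finite rings}, Represent. Theory \textbf{8} (2004), 1--14.

\bibitem[Nie24]{Nie24} S.~Nie, \emph{Decomposition of higher Deligne--Lusztig representations}, arXiv:2406.06430.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math. 153, Springer, 1970.

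\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Sta09]{Sta09} A.~Stasinski, \emph{Unramified representations of reductive groups over finite rings}, Represent. Theory \textbf{13} (2009), 636--656.

\bibitem[Tak26]{Tak26} Y.~Takaya, \emph{Characteristic-free approaches around Yu's construction}, arXiv:2605.03638.

\end{thebibliography}

\end{document}
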